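\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\li}{{\rm li}}
\newcommand{\E}{\mathbb{E}}

\title{On a sign change of $\theta(x)-x$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Platt and Trudgian located a point at which Chebyshev's function $\theta(x)$ exceeds $x$, with $\log x$ between $727.951332642$ and $727.951332668$. We give a short proof of this theorem, with an interval less than half as long. The numerical inputs are their value of one finite sum over zeroes of $\zeta(s)$, and the Riemann hypothesis up to height $3\cdot 10^{12}$. Neither Lehman's estimates nor any explicit form of the prime number theorem is needed.
\end{abstract}

\section{Introduction}

Write $\pi(x)$ for the prime-counting function, and
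\[
\theta(x)=\sum_{p\leq x}\log p,\qquad \psi(x)=\sum_{p^{m}\leq x}\log p
\]
for the functions of Chebyshev. By the prime number theorem $\pi(x)\sim\li(x)$ and $\theta(x)\sim\psi(x)\sim x$. The squares of primes make $\theta(x)$ smaller than $\psi(x)$ by about $\sqrt{x}$, and so $\theta(x)-x$ tends to be negative. The work of Littlewood \cite{Littlewood} shows that it nevertheless takes both signs for arbitrarily large $x$, as does $\pi(x)-\li(x)$.

Skewes \cite{Skewes} gave an unconditional bound for the first sign change of $\pi(x)-\li(x)$. The modern bounds rest on the method of Lehman \cite{Lehman}, in which the explicit formula is averaged against a Gaussian. Bays and Hudson \cite{Bays} used it to find a sign change near $\exp(727.95)$. Saouter, Trudgian and Demichel \cite{STD} narrowed this region, and Revers \cite{Revers} has refined Lehman's error terms.

For $\theta(x)-x$, the main result of Platt and Trudgian \cite[Thm 2]{PT} is that $\theta(x)>x$ for some
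\begin{equation}\label{old}
x\in[\exp(727.951332642),\exp(727.951332668)].
\end{equation}
We prove this in the following stronger form.

\begin{thm}\label{main}
The inequality $\theta(x)>x+0.0013\sqrt{x}$ holds for some $x$ with
\[
727.951332649\leq\log x\leq 727.951332661.
\]
\end{thm}

This also improves on the $10^{152}$ integers of \cite[Cor.\ 3]{PT}.

\begin{cor}\label{run}
The interval $[\exp(727.951332649),\exp(727.951332662)]$ contains a run of more than $10^{155}$ consecutive integers $y$ with $\theta(y)>y$.
\end{cor}

The argument in \cite{PT} has to cut off a Gaussian against a function that is only known to be smaller than about $e^{364}$. It uses Lehman's truncation estimates, his contour integration for the high zeroes, the prime number estimates of \cite{Faber} and \cite{RS}, and a further analysis of the tails to reach (\ref{old}). We avoid all of these by averaging in two stages. A very short average, of compact support, removes the high zeroes and leaves a trigonometric polynomial bounded by $900$. The Gaussian is applied only to this polynomial, so its tails are harmless. This also repairs a numerical step in the derivation of (\ref{old}); see \S\ref{width}.

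Averaging against a positive kernel to detect a sign change is Lehman's idea. Repeated averaging to suppress high zeroes goes back to Rosser \cite{Rosser}. B\"uthe \cite{ButheM} has used a kernel of compact support in Lehman's method, namely the Bessel kernel whose transform is Logan's function, together with separate estimates for that function and for $\psi(x)$. Our contribution is the splitting into two stages, after which the crudest estimates suffice.

Like the earlier proof, ours depends on machine computation. We quote two computations, stated in (\ref{RH}) and (\ref{value}), and have repeated neither. The first is the verification of the Riemann hypothesis in \cite{PTRH}, which goes about a hundred times higher than the one used in \cite{PT}. The second is the value of a finite sum over zeroes, and is the only thing that we take from \cite{PT}. We make no use of the recently announced proof of the full Riemann hypothesis (see \cite[\S5.4]{Jiang}). The other result of \cite{PT}, that $\theta(x)<x$ up to $1.39\cdot10^{17}$, is a direct sieve computation, and we do not reprove it; see \S\ref{lower}.

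We write $\mathcal{O}^{*}(g)$ for a quantity of modulus at most $g$, and $\E$ for expectation. The non-trivial zeroes of $\zeta(s)$ are $\rho=\beta+i\gamma$, counted with multiplicity.

\section{The argument}\label{argument}

We need three facts about the zeroes. The first is von Mangoldt's explicit formula \cite[Ch.\ 17]{Davenport}: if $x\geq2$ is not a prime power, then
\begin{equation}\label{ef}
\psi(x)=x-\sum_{\rho}\frac{x^{\rho}}{\rho}-\log2\pi-\frac12\log(1-x^{-2}).
\end{equation}
The partial sums over $|\gamma|\leq t$ converge boundedly, as $t\to\infty$, on compact subsets of $[2,\infty)$. The second \cite[Thm 1]{PTRH} is that
\begin{equation}\label{RH}
\beta=\tfrac12\quad\text{whenever}\quad|\gamma|\leq H:=3\cdot10^{12}.
\end{equation}
The third is that the number $N(t)$ of zeroes with $0<\gamma\leq t$ satisfies $N(t)\leq t\log t$ for $t\geq1$. Indeed, $N(t)=0$ for $t\leq14$, and for larger $t$ this is a very weak form of Rosser's bound \cite[Thm 19]{Rosser}
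\[
\left|N(t)-\frac{t}{2\pi}\log\frac{t}{2\pi e}-\frac78\right|<0.137\log t+0.443\log\log t+1.588 .
\]
Since $\log H<29$, partial summation gives
\begin{equation}\label{sums}
\sum_{|\gamma|\leq H}\frac1{|\rho|}\leq 2\log H+\log^{2}H<900,\qquad
\sum_{|\gamma|>H}\frac1{\gamma^{2}}\leq\frac{4(1+\log H)}{H}<\frac{120}{H}.
\end{equation}

Put
\[
a=10^{-12},\qquad n=400,\qquad \delta=na=4\cdot10^{-10},
\]
and let $Y$ be the sum of $n$ independent random variables, each uniform on $[-a,a]$. Then $|Y|\leq\delta$ and
\[
M(z):=\E\,e^{zY}=\left(\frac{\sinh az}{az}\right)^{n},\qquad
M(it)=\left(\frac{\sin at}{at}\right)^{n}.
\]
Define
\[
\Delta(u)=\frac{\psi(e^{u})-e^{u}}{e^{u/2}},\qquad
F(v)=-\sum_{|\gamma|\leq H}M(i\gamma)\frac{e^{i\gamma v}}{\rho}.
\]
The trigonometric polynomial $F$ is real, because the zeroes come in conjugate pairs. By (\ref{sums}) we have $|F(v)|<900$ for all real $v$. The first average replaces $\Delta$ by $F$.

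\begin{lem}\label{first}
If $300\leq v\leq730$, then $\E\,\Delta(v+Y)=F(v)+\mathcal{O}^{*}(10^{-20})$.
\end{lem}

\begin{proof}
Divide (\ref{ef}) by $\sqrt{x}$, put $x=e^{v+Y}$, and take expectations. Bounded convergence allows us to do this term by term, and gives
\[
\E\,\Delta(v+Y)=-\sum_{\rho}M(\rho-\tfrac12)\frac{e^{(\rho-1/2)v}}{\rho}+\mathcal{O}^{*}(2e^{-149}).
\]
By (\ref{RH}), the zeroes with $|\gamma|\leq H$ contribute exactly $F(v)$. For the others we use only $|\beta-\frac12|\leq\frac12$. Since $|\sinh z|\leq e^{|\Re z|}$ and $aH=3$, we have
\[
|M(\rho-\tfrac12)|\leq\frac{e^{\delta/2}}{(a|\gamma|)^{n}}\leq 2\cdot3^{-n}\frac{H}{|\gamma|}\qquad(|\gamma|>H).
\]
By (\ref{sums}), and since $3^{400}>e^{439}$, these zeroes contribute at most $240\,e^{365}3^{-400}<10^{-29}$ in modulus.
\end{proof}

The same lemma controls the prime powers.

\begin{lem}\label{powers}
If $x=e^{u}$ with $650\leq u\leq730$, then $\psi(x)-\theta(x)<(1+10^{-8})\sqrt{x}$.
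\end{lem}

\begin{proof}
Lemma \ref{first}, with $v=u/2+\delta$, shows that $\Delta(w)<901$ for some $w\in[u/2,u/2+2\delta]$. As $\psi$ is non-decreasing,
\[
\theta(\sqrt{x})\leq\psi(e^{w})<e^{w}(1+901e^{-w/2})<(1+10^{-9})\sqrt{x}.
\]
The rest of $\psi(x)-\theta(x)$ is $\sum_{m\geq3}\theta(x^{1/m})$. This has at most $u/\log2$ non-zero terms, each at most $ux^{1/3}/3$. It is therefore less than $u^{2}x^{1/3}<10^{-40}\sqrt{x}$.
\end{proof}

The second average finds a large value of $F$. Fix $\alpha$ and $T$ with
\begin{equation}\label{range}
1.15\cdot10^{18}\leq\alpha\leq1.16\cdot10^{18},\qquad 6.9\cdot10^{9}\leq T\leq7\cdot10^{9},
\end{equation}
and consider Lehman's sum
\begin{equation}\label{S}
S(\omega)=-\sum_{|\gamma|\leq T}e^{-\gamma^{2}/(2\alpha)}\frac{e^{i\gamma\omega}}{\rho}.
\end{equation}

\begin{lem}\label{second}
For each real $\omega$ there is a $v$ with $|v-\omega|<5.6\cdot10^{-9}$ and $F(v)>S(\omega)-2.4\cdot10^{-5}$.
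\end{lem}

\begin{proof}
Let $Z$ be normal with mean $0$ and variance $\sigma^{2}=1/\alpha-na^{2}/3$, so that the variances of $Y$ and $Z$ add up to $1/\alpha$. By (\ref{range}) we have $8.6\cdot10^{-19}<\sigma^{2}<8.7\cdot10^{-19}$, whence $6\sigma<5.6\cdot10^{-9}$ and $\sigma^{2}T^{2}/2>20$. Now
\[
\E\,F(\omega+Z)=-\sum_{|\gamma|\leq H}W(\gamma)\frac{e^{i\gamma\omega}}{\rho},\qquad
W(t)=M(it)e^{-\sigma^{2}t^{2}/2}.
\]
For real $y$, both $(\sin y)/y$ and $e^{-y^{2}/6}$ lie between $1-y^{2}/6$ and $1-y^{2}/6+y^{4}/72$. Both have modulus at most $1$, so their $n$th powers differ by at most $ny^{4}/72$. Taking $y=at$ gives
\[
|W(t)-e^{-t^{2}/(2\alpha)}|\leq\frac{n(aT)^{4}}{72}<2\cdot10^{-8}\qquad(|t|\leq T).
\]
For $|t|>T$ we have $|W(t)|<e^{-20}<2\cdot10^{-8}$. Hence, by (\ref{sums}),
\[
\E\,F(\omega+Z)=S(\omega)+\mathcal{O}^{*}(1.8\cdot10^{-5}).
\]
Let $v$ maximise $F$ on $[\omega-6\sigma,\omega+6\sigma]$. Then $F(\omega+Z)-F(v)$ is always less than $1800$, and can be positive only if $|Z|>6\sigma$. That event has probability at most $e^{-18}/(3\sqrt{2\pi})<3\cdot10^{-9}$. Therefore $\E\,F(\omega+Z)\leq F(v)+5.4\cdot10^{-6}$, and the lemma follows.
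\end{proof}

The three lemmas combine to give

\begin{thm}\label{criterion}
Let $\alpha$ and $T$ satisfy (\ref{range}), and let $700\leq\omega\leq729$. Then there is a $u$ with $|u-\omega|<6\cdot10^{-9}$ for which
\[
\theta(e^{u})-e^{u}>\left(S(\omega)-1-3\cdot10^{-5}\right)e^{u/2}.
\]
\end{thm}

\begin{proof}
Take $v$ from Lemma \ref{second}. By Lemma \ref{first} there is a $u$ with $|u-v|\leq\delta$ and $\Delta(u)\geq F(v)-10^{-20}$. Then $|u-\omega|<6\cdot10^{-9}$, and Lemma \ref{powers} gives
\[
\frac{\theta(e^{u})-e^{u}}{e^{u/2}}>\Delta(u)-1-10^{-8}>S(\omega)-1-3\cdot10^{-5}.\qedhere
\]
\end{proof}

\section{Computations}

\subsection{The crossover}

\subsubsection{The sum over the zeroes}

Platt and Trudgian \cite[\S\S3.1.2--3.1.5]{PT} evaluated the finite sum (\ref{S}) in interval arithmetic, with
\[
\omega=727.951332655,\qquad \alpha=1\,153\,308\,722\,614\,227\,968,\qquad T=6\,970\,346\,000.
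\]
In our notation their enclosure is
\begin{equation}\label{value}
1.0013360277\leq S(\omega)\leq1.0013360278.
\end{equation}
This concerns only the ordinates of the zeroes up to height $T$, and does not depend on the analytic estimates in that paper.

\subsubsection{Results}

These values of $\alpha$ and $T$ satisfy (\ref{range}), and $S(\omega)-1-3\cdot10^{-5}>0.0013$. Theorem \ref{criterion} therefore supplies an $x$ with $|\log x-\omega|<6\cdot10^{-9}$ and $\theta(x)>x+0.0013\sqrt{x}$. This proves Theorem \ref{main}.

For every $y\in[x,x+0.0013\sqrt{x}]$ we then have $\theta(y)\geq\theta(x)>y$. This interval is longer than $1.5\cdot10^{155}$, since $\sqrt{x}>1.18\cdot10^{158}$, and it ends before $xe^{10^{-9}}$. This proves Corollary \ref{run}.

\subsubsection{The width of the region}\label{width}

The following remark is not needed for the proof. Let $K(y)=\sqrt{\alpha/(2\pi)}\,e^{-\alpha y^{2}/2}$. In the arXiv version of \cite[\S3.1.6]{PT}, the half-width of the region is reduced from $\eta=933831/2^{44}$ to $\eta_{0}=\eta/4.2867\approx1.24\cdot10^{-8}$. The discarded tails are bounded by
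\[
1.3082\cdot10^{-9}(\eta-\eta_{0})K(\eta_{0})\left(e^{(\omega+\eta)/2}+e^{(\omega-\eta_{0})/2}\right),
\]
which has to be less than $0.001336$. However, $\alpha\eta_{0}^{2}/2\approx88.4$ while $\omega/2\approx364$, and the bound is about $2\cdot10^{112}$. It becomes small enough when $K(\eta_{0})$ is replaced by $K(2\eta_{0})$, so the estimate as printed supports a half-width of about $2.5\cdot10^{-8}$. We have not compared this step with the journal version. Theorem \ref{main} shows that (\ref{old}) is correct as stated.

In our argument the factor $e^{\omega/2}$ is absorbed by $(aH)^{-n}$, at a cost of only $\delta$ in the half-width. This is where we use the greater height in (\ref{RH}): it lets us have $aH=3$ while $aT$ is small.

\subsection{The lower bound}\label{lower}

We add nothing to the lower bound for the first sign change. The range $x\leq1.39\cdot10^{17}$, sieved in \cite[Thm 1]{PT}, has since been extended by B\"uthe \cite[Thm 2]{ButheP}, whose computation gives $x-\theta(x)>0.05\sqrt{x}$ for $1\leq x\leq10^{19}$. Together with Theorem \ref{main}, this places the first sign change of $\theta(x)-x$ between $10^{19}$ and $\exp(727.951332661)$.

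\begin{thebibliography}{99}

\bibitem{Bays}
C.~Bays and R.~H. Hudson.
A new bound for the smallest $x$ with $\pi(x)>\li(x)$.
\emph{Math. Comp.}, 69:1285--1296, 2000.

\bibitem{ButheM}
J.~B\"uthe.
On the first sign change in Mertens' theorem.
\emph{Acta Arith.}, 171:183--195, 2015.

\bibitem{ButheP}
J.~B\"uthe.
An analytic method for bounding $\psi(x)$.
\emph{Math. Comp.}, 87:1991--2009, 2018.

\bibitem{Davenport}
H.~Davenport.
\emph{Multiplicative Number Theory}.
Springer, third edition, 2000.

\bibitem{Faber}
L.~Faber and H.~Kadiri.
New bounds for $\psi(x)$.
\emph{Math. Comp.}, 84:1339--1357, 2015. Corrigendum, 87:1451--1455, 2018.

\bibitem{Jiang}
E.~Jiang et al.
From solvers to research: large language model-driven formal mathematics at the research frontier.
arXiv:2607.07779, 2026.

\bibitem{Lehman}
R.~S. Lehman.
On the difference $\pi(x)-\li(x)$.
\emph{Acta Arith.}, 11:397--410, 1966.

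\bibitem{Littlewood}
J.~E. Littlewood.
Sur la distribution des nombres premiers.
\emph{C. R. Acad. Sci. Paris}, 158:1869--1872, 1914.

\bibitem{PT}
D.~J. Platt and T.~S. Trudgian.
On the first sign change of $\theta(x)-x$.
\emph{Math. Comp.}, 85:1539--1547, 2016. Numbering follows arXiv:1407.1914.

\bibitem{PTRH}
D.~J. Platt and T.~S. Trudgian.
The Riemann hypothesis is true up to $3\cdot10^{12}$.
\emph{Bull. Lond. Math. Soc.}, 53:792--797, 2021.

\bibitem{Revers}
M.~Revers.
New bounds in R.~S. Lehman's estimates for the difference $\pi(x)-\li(x)$.
arXiv:2501.04488, 2025.

\bibitem{Rosser}
J.~B. Rosser.
Explicit bounds for some functions of prime numbers.
\emph{Amer. J. Math.}, 63:211--232, 1941.

\bibitem{RS}
J.~B. Rosser and L.~Schoenfeld.
Approximate formulas for some functions of prime numbers.
\emph{Illinois J. Math.}, 6:64--94, 1962.

\bibitem{STD}
Y.~Saouter, T.~S. Trudgian and P.~Demichel.
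A still sharper region where $\pi(x)-\li(x)$ is positive.
\emph{Math. Comp.}, 84:2433--2446, 2015.

\bibitem{Skewes}
S.~Skewes.
On the difference $\pi(x)-\li(x)$ (II).
\emph{Proc. London Math. Soc. (3)}, 5:48--70, 1955.

\end{thebibliography}

\end{document}
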